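\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{construction}{Construction}
\newtheorem*{definition*}{Definition}

\title{Maximal Thrackles with the Fewest Edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{thrackle} is a drawing of a graph in which every two edges meet exactly once. It is \emph{maximal} if no edge can be drawn between two of its vertices without losing this property. A thrackle on $n$ vertices, none of them isolated, has at least $n/2$ edges, while the sparsest previously known infinite family of maximal ones has $5n/6$ edges. We show that the trivial bound is the truth. Every matching with at least $34$ edges can be drawn as a maximal thrackle, and for $n\ge 74$ the minimum number of edges in a maximal thrackle on $n$ vertices with no isolated vertex is exactly $\lceil n/2\rceil$. This answers questions of Aichholzer, Kleist, Klemz, Schr\"oder, and Vogtenhuber. More generally, every number of edges between $n/2$ and $n-37$ occurs.
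\end{abstract}

\section{Introduction}

A \emph{thrackle} is a drawing of a simple graph in the plane, with edges drawn as simple arcs, in which every two edges have exactly one common point, either a common endpoint or a proper crossing. In the 1960s, Conway conjectured that a thrackle on $n$ vertices has at most $n$ edges (see Woodall~\cite{Woodall}). Lov\'asz, Pach, and Szegedy~\cite{LPS} gave the first linear bound, $2n-3$, in 1997. Cairns and Nikolayevsky~\cite{CN} lowered it to $\frac32(n-1)$ in 2000, and Fulek and Pach~\cite{FP} obtained $1.3984n$ in 2019. Recent preprints give the bounds $4n/3$, $5n/4$, and $6n/5$~\cite{Simon,Filkovic,SixFifths}.

Saturation problems, studied for graphs by Erd\H{o}s, Hajnal, and Moon~\cite{EHM}, ask instead how few edges a structure can have if it cannot be extended. For drawings in which two edges meet \emph{at most} once, Kyn\v{c}l, Pach, Radoi\v{c}i\'c, and T\'oth~\cite{KPRT} showed that a linear number of edges suffices, and Hajnal, Igamberdiev, Rote, and Schulz~\cite{HIRS} found examples with $7n$ edges. This paper concerns the saturation problem for thrackles, which was introduced in 2019 by Aichholzer, Kleist, Klemz, Schr\"oder, and Vogtenhuber~\cite{AKKSV}.

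\begin{definition*}
A thrackle is \emph{maximal} if no edge can be inserted between two of its vertices so that the resulting drawing is again a thrackle. The \emph{edge-vertex ratio} of a thrackle is its number of edges divided by its number of vertices.
\end{definition*}

Isolated vertices make the ratio of a maximal thrackle as small as we like~\cite{AKKSV}, so we exclude them. The ratio is then at least $1/2$, with equality exactly for matchings. The most familiar drawings of matchings, however, are not maximal.

\begin{example}\label{ex:chords}
Let $k\ge2$, let $p_1,\dots,p_k,q_1,\dots,q_k$ lie on a circle in this order, and draw the chords $p_iq_i$. They form a thrackle. An arc from $q_2$ to $p_1$ that runs just inside the circle, past $q_3,\dots,q_k$, meets every chord exactly once. Hence it can be added.
\end{example}

For straight-line thrackles, where only straight edges may be added, Aichholzer et al.~\cite{AKKSV} obtained ratios arbitrarily close to $1/2$. Excluding all curves is harder. They constructed an infinite family of maximal thrackles with ratio $5/6$, and expected that iterating their construction would approach $4/5$. Apart from a single edge, the lowest ratio known to them was $2/3$, attained by a six-vertex drawing of Kyn\v{c}l~\cite{Kyncl}. They posed two problems on this ratio~\cite[Section 5]{AKKSV}. The first is to determine the minimum number of edges of a maximal thrackle without isolated vertices. The second is to decide whether any matching other than a single edge is a maximal thrackle. We begin with the second.

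\begin{theorem}\label{thm:matching}
For every $m\ge 8$, the matching with $4m+2$ edges can be drawn as a maximal thrackle.
\end{theorem}

The drawing in Theorem~\ref{thm:matching} also keeps suitably placed new vertices apart from one another. This leads to a more general result.

\begin{theorem}\label{thm:general}
Every matching with at least $34$ edges can be drawn as a maximal thrackle. Furthermore, for all integers $n$ and $e$ with
\[
\frac n2\le e\le n-37,
\]
there is a maximal thrackle with $n$ vertices, $e$ edges, and no isolated vertex.
\end{theorem}

Taking $e=\lceil n/2\rceil$ solves the first problem exactly for all large $n$.

\begin{corollary}\label{cor:min}
For $n\ge74$, the minimum number of edges in a maximal thrackle with $n$ vertices and no isolated vertex is $\lceil n/2\rceil$.
\end{corollary}

A \emph{cell} of a drawing is a connected component of its complement. We draw on the sphere, since removing a point from a cell turns a maximal thrackle on the sphere into one in the plane. As in the work of Arroyo, Derka, and Parada~\cite{ADP}, we view a new edge as a walk in a labeled dual graph that repeats no label. Section~\ref{sec:general} also uses two standard devices: counting crossings with a triangle modulo $2$, as in~\cite{LPS}, and finding a region that a new edge cannot both enter and leave, as in~\cite{KPRT,AKKSV}. The only outside result we need is that the $4$-cycle cannot be drawn as a thrackle~\cite{Woodall}.

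Theorem~\ref{thm:matching} contains the main difficulty, so we prove it first, in Section~\ref{sec:matching}. Subsection~\ref{sub:construction} gives the drawing. In Subsections~\ref{sub:prelim} and~\ref{sub:walks}, we translate a new edge into a lattice walk and restrict the shape of such walks. Subsections~\ref{sub:jump} and~\ref{sub:nojump} finish the proof in two cases. In Section~\ref{sec:general}, we enlarge the drawing to prove Theorem~\ref{thm:general}. Section~\ref{sec:conc} contains some open questions.

\section{Proof of Theorem~\ref{thm:matching}}\label{sec:matching}

\subsection{Construction of a thrackled matching}\label{sub:construction}

Fix $m\ge8$ and let $N=2m+1$. For a point $(x,y)$, we call $x$ its \emph{abscissa}, $y$ its \emph{height}, and $x-y$ its \emph{level}. The quotient of $\mathbb R^2$ by the translation $(N,N)$ is a cylinder, on which the level is well defined. We add a pole at each end to obtain a sphere.

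\begin{construction}\label{con:matching}
For $i\in\mathbb Z$, let $a_i$ be the L-shaped arc consisting of
\begin{itemize}
\item a horizontal \emph{shaft} from $(i-m-\frac14,\ i)$ to $(i+2m-\frac12,\ i)$, and
\item a vertical \emph{hook} from $(i+2m-\frac12,\ i)$ to $(i+2m-\frac12,\ i+m+\frac14)$.
\end{itemize}
Let $b_i$ be the reflection of $a_i$ in the line $y=x$, so that $b_i$ has a vertical shaft and a horizontal hook. On the sphere, $a_{i+N}=a_i$ and $b_{i+N}=b_i$. Let $M_m$ be the resulting drawing of a matching with $2N=4m+2$ edges.
\end{construction}

\begin{claim}\label{cl:thrackle}
The drawing $M_m$ is a thrackle.
\end{claim}

\begin{proof}
We first work in $\mathbb R^2$. For $i<j$, the hook of $a_i$ crosses the shaft of $a_j$ if $j-i\le m$, and these two arcs have no other common point. The same holds for $b_i$ and $b_j$.

The hook of $a_i$ has positive level and the hook of $b_j$ has negative level, so they are disjoint. The shaft of either arc and the hook of the other lie on distinct parallel lines. Finally, the shafts of $a_i$ and $b_j$ cross if and only if $|i-j|\le m$.

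Every residue modulo $N$ has exactly one representative in $[-m,m]$. Hence on the sphere each arc is simple, and any two distinct arcs cross exactly once.
\end{proof}

For $t\in\mathbb Z$, the square $Q_t=(t,t+1)\times(t,t+1)$ is a cell of $M_m$, which we call a \emph{central cell}. On the sphere, $Q_{t+N}=Q_t$. We prove the following statement, which is stronger than maximality and will be used again in Section~\ref{sec:general}.

\begin{proposition}\label{prop:main}
Let $\gamma$ be an arc that meets every edge of $M_m$ exactly once, at a common endpoint or at a proper crossing. Suppose that each end of $\gamma$ is a vertex of $M_m$ or lies in a central cell. Then both ends lie in central cells, say $Q_s$ and $Q_t$, and the cyclic distance between $s$ and $t$ modulo $N$ is either $0$ or at least $m-1$.
\end{proposition}

In particular, no such arc joins two vertices of $M_m$. Thus Claim~\ref{cl:thrackle} and Proposition~\ref{prop:main} imply Theorem~\ref{thm:matching}.

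\subsection{Maximality Proof}

\subsubsection{Preliminaries}\label{sub:prelim}

All vertices of $M_m$ lie in the \emph{band} $|x-y|\le m+\frac13$. We describe the cells meeting the band, working in $\mathbb R^2$. They correspond to the pairs $(x,y)\in\mathbb Z^2$ with $|x-y|\le m+1$, which we call \emph{nodes}. If $|x-y|\le m-2$, the node $(x,y)$ stands for the square $(x,x+1)\times(y,y+1)$, which is a cell bounded by four shafts. The nodes $(t,t)$ are called \emph{central}. At levels $m-1$, $m$, and $m+1$, the coordinates in Construction~\ref{con:matching} give the following cells; see Figure~\ref{fig:cells}.

\begin{itemize}
\item The node $A_j=(j+m-1,j)$ stands for $(j+m-1,j+m)\times(j,j+1)$, with a slit. The hook of $a_{j-m}$ enters from below and ends here.
\item The node $B_j=(j+m,j)$ stands for $(j+m,j+m+\frac12)\times(j,j+1)$. Its right side lies on the hook of $a_{j-m+1}$.
\item The node $C_j=(j+m+1,j)$ stands for $(j+m+\frac12,j+m+\frac32)\times(j,j+1)$, with a slit. The shaft of $b_{j+m+1}$ enters from above and ends here. The bottom and right sides of this cell lie outside the band.
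\end{itemize}
The remaining nodes are the reflections $A'_j,B'_j,C'_j$ of these in the line $y=x$. We call $A_j,B_j,C_j$ \emph{positive} and $A'_j,B'_j,C'_j$ \emph{negative}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.45]
\foreach \y in {0,1,2,3} {\draw[thick] (-1.4,\y)--(3.9,\y);}
\foreach \k in {-1,0,1,2} {
  \draw[thick] (\k+0.5,-0.45)--(\k+0.5,\k+1.25);
  \fill (\k+0.5,\k+1.25) circle (1.3pt);}
\draw[thick] (3.5,-0.45)--(3.5,3.45);
\draw[thick,dashed] (-1,-0.45)--(-1,3.45);
\foreach \k in {0,1,2,3} {
  \draw[thick,dashed] (\k,\k-0.25)--(\k,3.45);
  \fill (\k,\k-0.25) circle (1.3pt);}
\foreach \k in {0,1,2} {
  \node at (\k-0.5,\k+0.62) {$A_{\k}$};
  \node at (\k+0.25,\k+0.5) {$B_{\k}$};
  \node at (\k+1,\k+0.35) {$C_{\k}$};}
\end{tikzpicture}
\caption{The drawing $M_m$ near level $m$. The edges $a_i$ are solid and the edges $b_i$ are dashed.}
\label{fig:cells}
\end{figure}

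We join the nodes by undirected labeled \emph{steps}. The \emph{ordinary} steps are the following:
\begin{itemize}
\item the step between $(x-1,y)$ and $(x,y)$, with label $b_x$, provided $(x,y)\ne C_y$;
\item the step between $(x,y-1)$ and $(x,y)$, with label $a_y$, provided $(x,y)\ne C'_x$.
\end{itemize}
The other steps are those in the table below, for $j\in\mathbb Z$, and their reflections, in which the letters $a$ and $b$ are exchanged.

\begin{center}
\begin{tabular}{l|l|l}
Name & Ends & Label\\ \hline
hook step & $B_j$ and $C_j$ & $a_{j+m+2}$\\
hook step (a loop) & $A_j$ & $a_{j+m+1}$\\
loop & $C_j$ & $b_{j+m+1}$\\
diagonal step & $C_j$ and $A_{j+1}$ & $a_{j+1}$\\
jump & $C_{j-1}$ and $C_{j+m-1}$ & all $a_i$ except $a_j,\ a_{j+m},\ a_{j+m+1}$
\end{tabular}
\end{center}

Labels are edges of $M_m$, so their subscripts are read modulo $N$. The \emph{index} of a step other than a jump is its subscript as written above, regarded as an integer. A jump carries $2m-2$ labels. By our description of the cells, every crossing of an edge inside the band corresponds to a step labeled by that edge. Each vertex of $M_m$ corresponds to a loop, labeled by the edge ending at that vertex.

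A walk is \emph{rainbow} if it uses no label twice. A \emph{pass} is a subwalk between a node $A_i$ and a node $A'_j$, in either direction, whose inner nodes have level in $[2-m,m-2]$. A pass has only ordinary steps, and every walk that visits both a positive and a negative node contains a pass.

\begin{definition*}
A \emph{tour} is a walk with the following properties:
\begin{itemize}
\item it uses each of the $4m+2$ labels exactly once;
\item it starts with a loop or at a central node, and it ends with a loop or at a central node;
\item each of its passes, read from the positive end, moves only left and up, and so has exactly $2m-2$ steps.
\end{itemize}
\end{definition*}

\begin{lemma}\label{lem:reduction}
An arc $\gamma$ as in Proposition~\ref{prop:main} gives a tour. An end of $\gamma$ at a vertex gives a loop at that end of the tour, and an end in a central cell gives a corresponding central node.
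\end{lemma}

\begin{proof}
We may assume that $\gamma$ avoids the crossings of $M_m$ and crosses the boundary of the band finitely often, at points outside $M_m$.

Let $K$ be the disk consisting of the points of level at least $m+\frac13$ and a pole. Its boundary meets $M_m$ in $2N$ points $p_0,\dots,p_{2N-1}$, in this cyclic order. Here $p_{2j}$ has height $j$ and separates $C_{j-1}$ from $B_j$, while $p_{2j+1}$ has height $j+\frac16$ and separates $B_j$ from $C_j$. No $b_i$ meets $K$, and $a_i\cap K$ is a single arc from $p_{2i}$ to $p_{2i+2m-1}$.

A component of $\gamma\cap K$ crosses each of these arcs at most once, so it crosses exactly those that separate its ends. Replace it by an arc of $\partial K$ that has the same ends and contains at most $N$ of the points $p_l$. The new arc crosses each of the same edges once. It crosses a further edge $a_i$, necessarily twice, only if it contains all of $p_{2i},\dots,p_{2i+2m-1}$. This happens for at most one $i$, since two such sets together have at least $2m+2$ points. In that case we record the stretch from $C_{i-1}$ to $C_{i+m-1}$ as a jump. The points strictly between $p_{2i}$ and $p_{2i+2m-1}$ lie on
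\[
a_{i+1},\dots,a_{i+m-1}\quad\text{and}\quad a_{i+m+2},\dots,a_{i+2m},
\]
which are exactly the labels of this jump.

Do the same at the other pole. The resulting curve lies in the band and lifts to $\mathbb R^2$. Record its remaining crossings as steps, and record an end at a vertex as the corresponding loop. We obtain a walk with the first two properties of a tour.

A pass of this walk is rainbow and has only ordinary steps, so it is monotone in both coordinates. Read it from its positive end. If it moves down, then its other steps move left. Reorder its steps as pairs (left, down), followed by $2m-2$ steps to the left. If it moves right, reorder its steps as pairs (up, right), followed by $2m-2$ steps up. Neither change affects the ends or the set of labels, and only the last $2m-2$ steps now form a pass.
\end{proof}

It remains to prove the following.

\begin{lemma}\label{lem:tours}
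Every tour joins two central nodes $(s,s)$ and $(t,t)$, where the cyclic distance between $s$ and $t$ modulo $N$ is $0$ or at least $m-1$.
\end{lemma}

Throughout the proof, we are free to reverse a tour, to translate it by $(1,1)$, and to reflect it in the line $y=x$.

\subsubsection{Establishing restrictions on rainbow walks}\label{sub:walks}

\begin{obs}\label{obs:C}
Apart from its loop and the jumps, the node $C_j$ is incident with exactly three steps. One is a hook step. The other two lead to height $j+1$, and both have label $a_{j+1}$. Hence a rainbow walk without jumps that enters and leaves $C_j$ uses its hook step. The reflected statements hold for $C'_j$.
\end{obs}

We single out two types of walks.
\begin{itemize}
\item Type I: the walk has no jump, visits no node $C'_j$, and has no loop at a node $A'_j$.
\item Type II: the reflection of the walk is of Type I.
\end{itemize}
In a walk of Type I, every step that changes the height joins two consecutive heights $y-1$ and $y$, and has label $a_y$. Therefore \emph{the height is monotone along a rainbow walk of Type I}. We call such a walk \emph{ascending} if its height never decreases. In the same way, the abscissa is monotone along a rainbow walk of Type II.

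\begin{lemma}\label{lem:basic}
Let $W$ be a rainbow walk of Type I from $(x_0,y_0)$ to $(x_1,y_1)$, and let $k\in\mathbb Z$.
\begin{itemize}
\item[(i)] Suppose that $W$ avoids $C_{k-m-1}$. Then $W$ has a step with a $b$-label of index $k$ if and only if $\min(x_0,x_1)<k\le\max(x_0,x_1)$.
\item[(ii)] If $W$ is ascending and $x_0<k\le x_1$, then $W$ uses the label $b_k$, or it enters $C_{k-m-1}$ by the hook step, whose label is $a_{k+1}$.
\item[(iii)] If $W$ is ascending, then its hook steps have indices in $[y_0+m+1,\,y_0+N]$. Moreover, it visits $C_j$ only if $j\le y_0+m-1$, and it uses the loop at $A_j$ only if $j\le y_0+m$.
\end{itemize}
\end{lemma}

\begin{proof}
In a walk of Type I that avoids $C_{k-m-1}$, the steps with a $b$-label of index $k$ are exactly the steps between abscissas $k-1$ and $k$. A rainbow walk has at most one of them, which gives (i).

An ascending walk can take a diagonal step only to the left. It must therefore move from abscissa $k-1$ to $k$ by an ordinary step or a hook step, which gives (ii).

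A hook step at height $j\ge y_0$ has index $i\in\{j+m+1,j+m+2\}$. If $i>y_0+N$, then $y_0<i-N\le j$, so its label was already used to gain height. This proves the first part of (iii), and the statement about $A_j$ follows. So does the statement about $C_j$, because an ascending walk can enter $C_j$ only by its hook step.
\end{proof}

\begin{lemma}\label{lem:typeI}
The two ends of a tour of Type I or Type II are central nodes representing the same central cell.
\end{lemma}

\begin{proof}
We may assume that the tour is of Type I and ascends from $(x_0,0)$ to $(x_1,t)$. Then $t\le N$ and $x_0\in\{0,m-1,m+1\}$. If the tour ends with a loop, then $0\le x_1\le 2m$ by Lemma~\ref{lem:basic}(iii). Otherwise $x_1=t$.

The tour visits $C_j$ only for $0\le j\le m-1$. By Lemma~\ref{lem:basic}(i), the index $k$ of each of its $b$-labels therefore satisfies
\[
m+1\le k\le 2m\qquad\text{or}\qquad \min(x_0,x_1)<k\le\max(x_0,x_1).
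\]
Since $b_N$ is used, the tour ends at $(N,N)$. Since $b_1$ is used, it starts at $(0,0)$.
\end{proof}

The next two lemmas describe what can happen before and after a pass.

\begin{lemma}\label{lem:before}
Suppose that a tour without jumps begins with a walk $W$, followed by its first pass $P$. If $P$ starts at a positive node and has a step to the left, and $WP$ is ascending, then $W$ has at most six steps.
\end{lemma}

\begin{proof}
The walk $W$ has no negative node, so $WP$ is of Type I. Translate so that $P$ starts at $A_0=(m-1,0)$. Let $P$ have $\alpha\ge1$ steps to the left and $\beta=2m-2-\alpha$ steps up. Then $P$ uses $b_k$ for $m-\alpha\le k\le m-1$. Let $W$ start at $(x_0,y_0)$, where $y_0\le0$.

Suppose that $x_0<m-\alpha$. By Lemma~\ref{lem:basic}(ii), $W$ has $\alpha$ hook steps with labels $a_{m-\alpha+1},\dots,a_m$, and it visits $C_{-\alpha-1}$. The steps of $WP$ that change the height then use the $2m-1$ labels $a_{-\alpha},\dots,a_\beta$. Only two $a$-labels remain, so $\alpha\le2$. But now $\beta\ge 2m-4\ge m$, and $a_m$ is used twice. Hence $x_0\ge m-\alpha$.

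If $W$ starts at $C_{y_0}$, then its first step is the loop labeled $b_{x_0}$. This label is not used by $P$, so $x_0\ge m$ and $y_0\ge-1$. Otherwise $x_0-y_0\le m-1$. In that case $x_0\le m-2$ is impossible, since Lemma~\ref{lem:basic}(ii) with $k=x_0+1$ would make $W$ visit $C_{x_0-m}$, whose height is less than $y_0$. So $(x_0,y_0)=A_0$.

In either case, $W$ stays at heights $-1$ and $0$, and $m-1\le x_0\le m+1$. Its $b$-labels are among $b_m,b_{m+1}$ by Lemma~\ref{lem:basic}(i), and its $a$-labels are among $a_0,a_m,a_{m+1},a_{m+2}$.
\end{proof}

\begin{lemma}\label{lem:after}
Suppose that a tour contains a horizontal pass $P$ starting at $A_j$, and that the part $W$ of the tour after $P$ contains no jump and no pass. If $W$ is not of Type I, then its $a$-labels are among $a_{j-1},a_j,a_{j+1}$ and include $a_j$ or $a_{j+1}$.
\end{lemma}

\begin{proof}
We may assume that $j=0$. Then $P$ ends at $(1-m,0)$ and uses $b_k$ for $2-m\le k\le m-1$. The walk $W$ has no positive node, so $PW$ is of Type II and its abscissa never increases. As $b_{-m-2}=b_{m-1}$, all abscissas on $W$ lie in $[-m-2,1-m]$. The hook steps at negative nodes with these abscissas have indices in $[-1,3]$. Their labels are used by $P$, so $W$ has no hook step.

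Since $W$ is not of Type I, it visits some node $C'_x$. By Observation~\ref{obs:C}, it enters $C'_x$ from $(x+1,x+m)$ or $(x+1,x+m+1)$ and cannot leave. Hence $x\in\{-m,-m-1,-m-2\}$, and the tour ends with the loop at $C'_x$, whose label is $a_1$, $a_0$, or $a_{-1}$, respectively.

Before entering $C'_x$, the walk $W$ is of Type I. Its height moves monotonically from $0$ to $x+m$ or $x+m+1$, both of which lie in $[-2,1]$. This uses no $a$-label other than $a_{-1},a_0,a_1$, and it uses $a_0$ when $x=-m-2$.
\end{proof}

\subsubsection{Proof when the tour has a jump}\label{sub:jump}

We now prove Lemma~\ref{lem:tours} for a tour with a jump. By symmetry, the jump joins $C_{-1}=(m,-1)$ and $C_{m-1}=(2m,m-1)$. Let $W_1$ and $W_2$ be the remaining parts of the tour, directed so that they start at $C_{-1}$ and $C_{m-1}$, respectively. The only $a$-labels available to them are
\[
a_0,\qquad a_m,\qquad a_{m+1}.
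\]
In particular, there is no second jump between positive nodes. Up to and including its first negative node, if there is one, each $W_i$ is therefore of Type I. On these initial parts, $W_1$ has heights in $\{-1,0\}$ and $W_2$ has heights in $\{m-1,m,m+1\}$.

\medskip\noindent\textit{Case 1: The tour has no pass.} By Lemma~\ref{lem:basic}(i), the indices of the $b$-labels lie in the following intervals.
\begin{center}
\begin{tabular}{c|c|c}
 & ends with a loop & ends at a central node\\ \hline
$W_1$ & $[m-1,\,m+1]$ & $[0,\,m+1]$\\
$W_2$ & $[2m-1,\,2m+2]$ & $[m,\,2m+2]$
\end{tabular}
\end{center}
Since $b_2$ is used, $W_1$ ends at a central node $(s,s)$ with $s\in\{-1,0\}$. Since $b_{m+2}$ is used, $W_2$ ends at a central node $(t,t)$ with $|t-m|\le1$. Thus $m-1\le t-s\le m+2$, and the cyclic distance is at least $m-1$, as required.

\medskip\noindent\textit{Case 2: The tour has a pass.} We show that this is impossible. The jump and the pass use $4m-4$ labels, which leaves six. So there is no other jump or pass. It takes at least $m-1\ge7$ steps to reach a central node from a positive or negative node, so both $W_1$ and $W_2$ end with loops. The part after the pass ends with a loop at a negative node, and hence is not of Type I.

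Suppose that the pass lies in $W_1$. It ends at abscissa at most $1-m$, so $W_1$ uses $b_k$ for $2-m\le k\le m-1$ by Lemma~\ref{lem:basic}(i). The final loop of $W_2$ has index congruent to $-1$, $0$, or $1$ modulo $N$. The only label available for it is $a_0$. Thus $W_1$ avoids $a_0$, and the pass is horizontal at height $-1$. By Lemma~\ref{lem:after}, $W_1$ uses $a_{-1}$ or $a_0$, a contradiction.

Suppose that the pass lies in $W_2$. It ends at abscissa at most $2$, so $W_2$ uses $b_k$ for $3\le k\le 2m-1$. Thus $W_1$ avoids $b_{m-1}$, $b_m$, and $b_{m+1}$. It cannot end with the loop at $C_{-1}$ or $C_0$, and by Lemma~\ref{lem:basic}(i) it cannot end at $A_{-1}$. It therefore ends with the loop at $A_0$, using both $a_0$ and $a_{m+1}$. The hook step at $C_{m-1}$ has label $a_0$, so $W_2$ leaves $C_{m-1}$ by a step labeled $a_m$. The pass is then horizontal at height $m$. By Lemma~\ref{lem:after}, the part after the pass uses $a_m$ or $a_{m+1}$ again, a contradiction.

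\subsubsection{Proof when the tour has no jump}\label{sub:nojump}

By Lemma~\ref{lem:typeI}, it suffices to show that a tour without jumps is of Type I or Type II. If it has no pass, then it avoids all negative nodes or all positive nodes, and we are done. Since $3(2m-2)>4m+2$, it has at most two passes.

\medskip\noindent\textit{Case 1: The tour has two passes.} Write the tour as $W_1P_1W_2P_2W_3$, where $P_1$ and $P_2$ are the passes. After reflecting, $P_1$ starts at a positive node. Then $P_1$ moves left and up, and $P_2$ moves right and down. The walks $W_1$ and $W_3$ have no negative node, and $W_2$ has no positive node.

The walk $P_1W_2P_2$ is of Type II, so its abscissa is monotone and one of the two passes is vertical. After reversing and translating, $P_1$ is vertical at abscissa $m-1$. It uses $2m-2$ of the $a$-labels. Hence $P_2$ has at most three vertical steps and at least $2m-5$ steps to the right.

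Let $P_2$ start at abscissa $u\ge m-1$. The steps of $W_2P_2$ that change the abscissa use $b_k$ for all $k\in[m,\,u+2m-5]$. A hook step of $W_2$ would have abscissa in $[m-1,u]$, and hence a $b$-label with index in
\[
[2m,\ u+m+2]\subseteq[m,\ u+2m-5].
\]
So $W_2$ has no hook step. By Observation~\ref{obs:C}, it visits no node $C'_j$, and the tour is of Type I.

\medskip\noindent\textit{Case 2: The tour has one pass.} Write the tour as $W_1PW_2$, where we may assume that the pass $P$ starts at a positive node. Reflecting and then reversing the tour preserves this assumption. It exchanges the roles of $W_1$ and $W_2$, and it exchanges the steps of $P$ to the left with its steps up.

Suppose that $P$ has both kinds of steps. Then $W_1P$ is ascending, so $W_1$ has at most six steps by Lemma~\ref{lem:before}. By symmetry, so does $W_2$. The tour then has at most $2m+10<4m+2$ steps, a contradiction.

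We may thus assume that $P$ is horizontal and starts at $A_0$. It uses $b_k$ for $2-m\le k\le m-1$. If $W_2$ is of Type I, then so is the tour. Assume that it is not. By Lemma~\ref{lem:after}, the walk $W_1$ uses all of $a_2,\dots,a_{2m-1}$, so by Lemma~\ref{lem:before} it is not ascending. Its reverse $V$ therefore ascends from $A_0$ to some height $r\ge1$. In particular, $V$ uses $a_1$, and Lemma~\ref{lem:after} shows that $W_2$ uses $a_0$.

By Lemma~\ref{lem:basic}(iii), the hook steps of $V$ have indices in $[m+1,N]$. So $V$ uses $a_m$ to gain height, and $r\ge m$. By the same lemma, the only loop with which $V$ could end is the loop at $A_m$. Its label is $a_0$, which is used by $W_2$. Hence $V$ ends at the central node $(r,r)$. There are two possibilities.
\begin{itemize}
\item Suppose that $r\ge m+4$. By Lemma~\ref{lem:basic}(ii) with $k=m+3$, the walk $V$ uses $b_{m+3}$ or a hook step labeled $a_{m+4}$. But $b_{m+3}=b_{2-m}$ is used by $P$, and $a_{m+4}$ is used by $V$ to gain height.
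\item Suppose that $r\le m+3$. Then $V$ uses $a_{2m-1}$ on a hook step, so it visits $A_{m-2}$ or $C_{m-3}$. Both nodes have abscissa at least $m+4$ and height greater than $3$. The rest of $V$ avoids $C_3$ and ends at abscissa $r\le m+3$, so it uses $b_{m+4}$ by Lemma~\ref{lem:basic}(i). But $b_{m+4}=b_{3-m}$ is used by $P$.
\end{itemize}
Both possibilities lead to a contradiction. This proves Lemma~\ref{lem:tours}. Together with Lemma~\ref{lem:reduction}, it gives Proposition~\ref{prop:main}, and hence Theorem~\ref{thm:matching}. \qed

\section{Proof of Theorem~\ref{thm:general}}\label{sec:general}

\subsection{Modifying the construction}

We add edges that wind once around the cylinder. The annulus $\frac14<x-y<\frac34$ contains no vertex and no crossing of $M_m$, and every edge of $M_m$ runs across it exactly once. We can therefore give it coordinates $(s,z)\in(\mathbb R/N\mathbb Z)\times\mathbb R$ with the following properties:
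\begin{itemize}
\item the edges of $M_m$ meet it in the $2N$ vertical lines with $s\in\frac14+\frac12\mathbb Z$;
\item for each integer $t$, the part with $|s-t|<\frac14$ lies in the central cell $Q_t$.
\end{itemize}
Each arc below is the polygonal path in $\mathbb R^2$ through the listed points, with $s$ then reduced modulo $N$.

\begin{construction}\label{con:general}
For $d\ge2$, the \emph{star} $S_d$ has center $v=(0.1,0)$, leaves $w_i=(N-0.1,i)$, and edges
\[
c_i:\quad v,\ (0.2,i),\ w_i\qquad(1\le i\le d).
\]
We also define the arcs
\begin{align*}
h_1:&\quad (1.1,1.5),\ (1.2,5),\ (N-0.05,5),\ (N+0.05,-1),\ (N+0.8,-1),\ (N+0.9,1.5),\\
h_2:&\quad (2.1,2.5),\ (2.2,4),\ (N-0.05,4),\ (N+0.05,-2),\\
&\quad (N+1,-2),\ (N+1,2.5),\ (N+1.9,2.5),\\
f:&\quad (N-0.1,1),\ (N-0.2,-1),\ (0,-1),\ (0,d+1),\ (-0.2,d+1),\ (-0.1,2).
\end{align*}
For an integer $\sigma\ge0$, let $D_\sigma$ be the following drawing.
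\begin{center}
\begin{tabular}{c|c|c|c}
$\sigma$ & $D_\sigma$ & vertices & edges\\ \hline
$0$ & empty & $0$ & $0$\\
$1$ & $S_2\cup h_1$ & $5$ & $3$\\
$2$ & $S_3\cup h_1\cup h_2$ & $8$ & $5$\\
$\ge3$ & $S_d\cup f$ with $d=\sigma-1$ & $\sigma$ & $\sigma$
\end{tabular}
\end{center}
Finally, for $t\in\{3,4,5\}$, let $z_t=\sigma+2t$ and define
\[
g_t:\quad (t+0.1,\,z_t),\ (t+0.2,\,-z_t),\ (t+N-0.1,\,-z_t).
\]
For $q\in\{0,1,2,3\}$, let $T(m,\sigma,q)$ consist of $M_m$, $D_\sigma$, and the arcs $g_t$ with $3\le t<3+q$.
\end{construction}

Note that $f$ joins $w_1$ to $w_2$. The vertices of the star lie in $Q_0$. Both ends of $h_t$, or of $g_t$, lie in $Q_t$.

\begin{claim}
The drawing $T(m,\sigma,q)$ is a thrackle.
\end{claim}

\begin{proof}
Each new arc is simple and crosses each of the $2N$ vertical lines once, so it crosses every edge of $M_m$ once. The edges $c_i$ meet one another only at $v$, and they avoid the gap $|s|<0.1$.

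The arc $h_1$ crosses $c_i$ on its first segment when $i\ge2$, and it crosses $c_1$ on its last segment. The arc $h_2$ crosses $c_3$ on its first segment, $c_1$ and $c_2$ on its vertical segment, and $h_1$ on its last segment. The third segments of $h_1$ and $h_2$ are parallel and lie in the gap. The arc $f$ shares an end with each of $c_1$ and $c_2$, and it crosses $c_3,\dots,c_d$ on its last segment. There are no other intersections within $D_\sigma$.

The arcs of $D_\sigma$, and the arcs $g_{t'}$ with $t'<t$, lie in the region $|z|<z_t$. Over the interval $[t+0.1,t+0.2]$, each of them is a single horizontal segment. Hence $g_t$ crosses each of them exactly once, on its first segment.
\end{proof}

\subsection{Modifying the maximality proof}

\begin{claim}
The thrackle $T(m,\sigma,q)$ is maximal.
\end{claim}

\begin{proof}
Suppose that an edge $\gamma$ can be added. It meets every edge of $M_m$ exactly once, and each of its ends is a vertex of $M_m$ or lies in one of $Q_0,\dots,Q_5$. Since $5<m-1$, Proposition~\ref{prop:main} shows that both ends lie in the same central cell. For $t\ge1$, the cell $Q_t$ contains either no vertex or exactly two adjacent vertices. So $\sigma\ge1$, and $\gamma$ joins two leaves $w_i$ and $w_j$ of the star, with $i<j$.

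Suppose that $\sigma\in\{1,2\}$. Then $h_i$ is present, and it crosses the simple closed curve $c_i\cup c_j\cup\gamma$ exactly three times. This curve therefore separates the two ends of $h_i$. Let $\Delta$ be the disk between $c_i$ and $c_j$ with $0.1\le s\le2.25$. Both ends of $h_i$ lie in its interior, and both ends of $\gamma$ lie outside it. The arc $\gamma$ can meet the boundary of $\Delta$ only on the line $s=2.25$, which belongs to a single edge of $M_m$. Thus $\gamma$ cannot both enter and leave $\Delta$, and so it avoids $\Delta$. The interior of $\Delta$ is then a connected set that contains both ends of $h_i$ and avoids $c_i\cup c_j\cup\gamma$, a contradiction.

Suppose that $\sigma\ge3$. The leaves $w_1$ and $w_2$ are already adjacent, so $j\ge3$. If $i\le2$, then $v,w_{3-i},w_i,w_j$ form a $4$-cycle, which no thrackle contains~\cite{Woodall}. If $i\ge3$, then $\gamma$ crosses the simple closed curve $c_1\cup c_2\cup f$ exactly three times, so this curve separates $w_i$ from $w_j$. But the vertical segment from $w_i$ to $w_j$ avoids it, a contradiction.
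\end{proof}

It remains to choose the parameters. Every integer $k\ge34$ can be written as $k=4m+2+q$ with $m\ge8$ and $0\le q\le3$. The graph drawn by $T(m,\sigma,q)$ then consists of $D_\sigma$ and $k$ further disjoint edges. Taking $\sigma=0$ proves the first part of Theorem~\ref{thm:general}.

For the second part, let $n/2\le e\le n-37$ and put $\sigma=2e-n$. Let $D_\sigma$ have $n_0$ vertices and $e_0$ edges. The table in Construction~\ref{con:general} shows that $2e_0-n_0=\sigma$ and $n_0-e_0\le3$. Hence
\[
k=(n-e)-(n_0-e_0)\ge34.
\]
The corresponding maximal thrackle has $n_0+2k=n$ vertices and $e_0+k=e$ edges, and it has no isolated vertex. \qed

\section{Conclusion}\label{sec:conc}

We have determined the minimum size of a maximal thrackle without isolated vertices for every $n\ge74$. We made no attempt to optimize the constants, and the small cases remain open.

\begin{question}
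What is the least $k\ge2$ for which the matching with $k$ edges can be drawn as a maximal thrackle?
\end{question}

Theorem~\ref{thm:matching} shows that the answer is at most $34$. By Theorem~\ref{thm:general}, a large graph without isolated vertices is never too sparse to be a maximal thrackle. One may ask whether its structure can be an obstruction.

\begin{question}
Which forests can be drawn as maximal thrackles? In particular, does every forest have such a drawing once sufficiently many disjoint edges are added to it?
\end{question}

\end{document}
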